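\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ex}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\andd}{\quad\mbox{\rm and}\quad}

\title{Exact orders of approximation of convex functions\\ by shallow neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M$ be the class of convex $1$-Lipschitz functions on the unit ball of $\R^d$, $d\ge2$, and let $\Sigma_n^k$ be the set of linear combinations of $n$ truncated powers $(y\cdot x+\beta)_+^k$, that is, of shallow ReLU$^k$ networks with $n$ neurons and unrestricted parameters. We prove that, for every $k\in\N$, the error of $L_2$ approximation of $\M$ by $\Sigma_n^k$ has the exact order
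\[
n^{-(3d+1)/(2d^2)} .
\]
For $d=2$ and $d=3$, the same orders, $n^{-7/8}$ and $n^{-5/9}$, hold in the uniform norm up to a logarithmic factor. For $d\ge4$, the exponent in $L_q$ depends on $q$, and we find it for $2\le q\le 2d+2$. As an application, we improve both the upper and the lower estimates for uniform approximation of $\M$ by sums of $n$ arbitrary ridge functions when $d\ge5$.
\end{abstract}

\section{Introduction and main results}

Let $B$ be the closed unit ball in $\R^d$, $d\ge2$, let $\Sp$ be its boundary, $\|\cdot\|_q:=\|\cdot\|_{L_q(B)}$, and
\[
\M:=\left\{f:B\to\R \;\big|\; f \text{ is convex and } |f(x)-f(y)|\le|x-y|,\ x,y\in B\right\}.
\]
For $k,n\in\N$, let
\[
\Sigma_n^k:=\Big\{\sum_{j=1}^n\alpha_j(y_j\cdot x+\beta_j)_+^k \;\Big|\; \alpha_j,\beta_j\in\R,\ y_j\in\R^d\Big\}.
\]
The elements of $\Sigma_n^k$ are multivariate analogs of splines with $n$ free knots, and are also known as shallow ReLU$^k$ networks. They belong to the set
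\[
\RR_n:=\Big\{\sum_{j=1}^n g_j(\theta_j\cdot x)\;\Big|\; g_j\in C(\R),\ \theta_j\in\Sp\Big\}
\]
of sums of $n$ ridge functions. For two sets of functions $X$ and $Y$, denote
\[
\E(X,Y)_q:=\sup_{f\in X}\inf_{g\in Y}\|f-g\|_q .
\]
The letter $c$ stands for positive constants which may depend on $d$, $k$, $q$ and the orders of the derivatives involved, and may change from one occurrence to the next. We write $F\sim G$ if $F\le cG$ and $G\le cF$.

How well can a function be approximated if only its shape and size are known? For polynomial approximation of $k$-monotone functions of one variable, this question was answered, up to logarithms in two limiting cases, by Konovalov, Leviatan and Maiorov \cite{klm} and, with Jacobi weights, by Kopotun \cite{kop}. As \cite{kop} shows, the rates are governed by the smoothness that the shape forces on a function. The question in \cite{klm} was motivated by ridge approximation in several variables, and the class $\M$ was subsequently studied in \cite{kkm,km}.

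The smoothness that convexity forces is easily found. Functions from $\M$ have bounded gradients, and their Hessians are measures of bounded mass. Hence, they belong to the Sobolev spaces $H^s$, $s<3/2$, while $(x_1)_+\notin H^{3/2}$. By the results of Petrushev \cite{pet} and Mao, Siegel and Xu \cite{msx}, the exponent of $L_2$ approximation of $\M$ by $\Sigma_n^k$ is therefore at least $3/(2d)$. The estimates for radial functions in \cite{klm} and for pseudo-dimensional widths in \cite{km} imply that it is at most $\min\{3/(2d-2),2/d\}$. We show that, in every dimension, it lies strictly between these bounds.

\begin{theorem}\label{main}
Let $d\ge2$ and $k\in\N$. Then, for $n\in\N$,
\begin{equation}\label{l2}
\E(\M,\Sigma_n^k)_2\sim n^{-(3d+1)/(2d^2)} .
\end{equation}
\end{theorem}

\begin{remark}
Every $f\in\M$ is uniformly within $\e$ of a maximum of $c\e^{-d/2}$ affine functions (see \cite{dud}), and so of a deep ReLU network with $c\e^{-d/2}$ neurons. With one hidden layer, the number of neurons needed for accuracy $\e$ in $L_2$ has, by \eqref{l2}, the exact order $\e^{-2d^2/(3d+1)}$.
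\end{remark}

In stronger norms, the behavior changes between $d=3$ and $d=4$. Denote
\begin{equation}\label{gamma}
\gamma(d,q):=\begin{cases}
\dfrac{3d+1}{2d^2}, & \text{if } d=2,3,\\[3mm]
\dfrac{d+1+(d-1)/q}{d^2-d+1+2(d-1)/q}, & \text{if } d\ge4 ,
\end{cases}
\end{equation}
and note that $\gamma(d,q)\le\gamma(d,2)=(3d+1)/(2d^2)<2/d$ for $q\ge 2$.

\begin{theorem}\label{mainq}
Let $k\in\N$, $2<q\le2d+2$ and $n\ge2$. If $d=2$ or $d=3$, then $\E(\M,\Sigma_n^k)_q\sim n^{-\gamma(d,q)}$. If $d\ge4$, then
\begin{equation}\label{lq}
c\,n^{-\gamma(d,q)}/\ln n\le\E(\M,\Sigma_n^k)_q\le c\,n^{-\gamma(d,q)} .
\end{equation}
The lower estimates are valid for all $2<q\le\infty$.
\end{theorem}

\begin{theorem}\label{mainu}
Let $k\in\N$ and $n\ge2$. If $d=2$ or $d=3$, then
\begin{equation}\label{u23}
c\,n^{-(3d+1)/(2d^2)}\le\E(\M,\Sigma_n^k)_\infty\le c\,n^{-(3d+1)/(2d^2)}\ln^3n .
\end{equation}
If $d\ge4$, then
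\begin{equation}\label{u4}
c\,n^{-(d+1)/(d^2-d+1)}/\ln n\le\E(\M,\Sigma_n^k)_\infty\le c\,n^{-(d+2)/d^2}\ln^3n .
\end{equation}
\end{theorem}

In the uniform norm, a convex Lipschitz function need not be any smoother than a general Lipschitz function. As far as we know, the best upper estimate available so far was the one for all Lipschitz functions, $cn^{-1/d}$ (see \cite{yz}).

The same is true for arbitrary ridge functions. Jackson's theorem, together with the fact that $\RR_n$ contains all polynomials of degree $cn^{1/(d-1)}$, and the $L_2$ results of \cite{klm} give
\begin{equation}\label{old}
c\,n^{-3/(2d-2)}\le\E(\M,\RR_n)_\infty\le c\,n^{-1/(d-1)}
\end{equation}
(see also \cite{kkm}). By Theorem~\ref{mainu}, the upper estimate in \eqref{old} is not exact if $d\ge3$. The next result shows that the lower one is not exact if $d\ge5$.

\begin{theorem}\label{ridge}
Let $d\ge4$ and $n\ge2$. Then
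\begin{equation}\label{rid}
c\,n^{-1/(d-2)}\le\E(\M,\RR_n)_\infty\le c\,n^{-(d+2)/d^2}\ln^3n .
\end{equation}
\end{theorem}

If the number of ridge functions needed for uniform accuracy $\e$ is written as $\e^{-s}$, then \eqref{old} places $s$ asymptotically in $[2(d-1)/3,\,d-1]$, while \eqref{rid} places it in $[d-2,\,d-2+4/(d+2)]$.

\begin{remark}
A convex Lipschitz function on a convex body has a convex extension to $\R^d$ with the same Lipschitz constant. Hence, all four theorems hold with $B$ replaced by any convex body, with constants depending on that body.
\end{remark}

We do not know the exact exponents in \eqref{u4} and \eqref{rid}, or whether logarithms are needed in \eqref{lq} and \eqref{u23}. The case $q<2$ is not considered here.

The upper estimates rest on a decomposition of convex functions into bumps on ellipsoids (Section~\ref{secdec}). It uses bounds for the integrals of both the trace and the determinant of the Hessian, and it is the determinant that takes us beyond the exponent $3/(2d)$. Sections~\ref{secaux}--\ref{secunif} convert this decomposition into networks. The lower estimates are proved in Sections~\ref{seclow} and~\ref{secridge}. The extremal function for \eqref{l2} has about $\rho^{-d}$ spherical creases of radius $\rho\sim n^{-1/d^2}$.

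\section{Atomic decomposition of convex functions}\label{secdec}

Let $T=x_T+LB$ be an ellipsoid, where $L$ is a symmetric positive definite matrix. We denote by $|T|$ its volume and by $r_T$ its smallest semiaxis. A function $\phi\in C^\infty(\R^d)$ is an {\em atom on $T$} if $\phi(x_T+L\,\cdot)$ is supported in $B$ and all its partial derivatives of orders $0,\dots,d+2$ are bounded by $1$.

\begin{theorem}\label{dec}
Let $f\in\M$ and $f(0)=0$. For each $\e\in\{1,1/2,1/4,\dots\}$, there are a finite family $\T_\e$ of ellipsoids in $2B$ and atoms $\phi_T$ on $T\in\T_\e$ such that, with $c_*=c_*(d)$,
\[
f=c_*\sum_\e\e\sum_{T\in\T_\e}\phi_T\quad\text{on }B .
\]
Each point is interior to at most $c$ ellipsoids from $\T_\e$, $c\e\le r_T\le1$ for $T\in\T_\e$, and
\begin{equation}\label{pack}
\sum_{T\in\T_\e}|T|\,r_T^{-2}\le c\e^{-1}\andd\sum_{T\in\T_\e}|T|^{-1}\le c\e^{-d} .
\end{equation}
\end{theorem}

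This is a smooth counterpart of the cap coverings that go back to Ewald, Larman and Rogers \cite{elr}. A volume-sensitive count of caps related to the second estimate in \eqref{pack} is given in \cite{aafm}. The self-concordance of exponential families which we use is the idea behind the entropic barrier of Bubeck and Eldan \cite{be}.

\begin{proof}
For $y\in B$ and $x\in\R^d$, let
\[
f^*(y):=\max_{z\in B}(y\cdot z-f(z)),\quad \ell_x(y):=y\cdot x-f^*(y),\quad F(x):=\max_{y\in B}\ell_x(y).
\]
Then $|f^*|\le2$ and $\ell_x$ is concave. Also, $F=f$ on $B$, since the subgradients of $f$ at interior points lie in $B$. For $s>0$, let $Y:=(F(x)-\ell_x)/s\ge0$ and $I(s):=\int_Be^{-Y}dy$, and let $\mu_{x,s}$ be the log-concave probability measure on $B$ with the density $e^{-Y}/I(s)$. If $Y(y_0)=0$, then $Y((y+y_0)/2)\le Y(y)/2$, and so
\begin{equation}\label{doubl}
I(2s)=\int_Be^{-Y/2}\,dy\le2^dI(s) .
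\end{equation}
Thus, $\Ex_{x,s}e^{Y/2}\le2^d$, and each moment of $Y$ is bounded by a constant. Define
\[
U_s(x):=\Ex_{x,s}\ell_x\andd V_s(x):=\Var_{x,s}Y=-\partial_sU_s(x) .
\]
Since $0\le F-U_s=s\,\Ex_{x,s}Y\le cs$, we have
\begin{equation}\label{tele}
F=U_1+\sum_\e F_\e,\quad\text{where}\quad F_\e:=\int_{\e/2}^\e V_s\,ds .
\end{equation}

Now fix $\e$. Let $A(x)$ be the sum of the identity matrix and the covariance matrix of $\mu_{x,\e}$ divided by $\e^2$, and let $|h|_x^2:=A(x)h\cdot h$. Then $|h|\le|h|_x\le2|h|/\e$. We will use Borell's inequality \cite{bor}: $\Ex|X|^j\le c(j)(\Ex X^2)^{j/2}$ for every affine function $X$ and every log-concave probability measure.

Let $X_h:=(y-\Ex_{x,s}y)\cdot h/s$. Then $V_s(x+th)$ is the variance of $tX_h-Y$ with respect to the measure $e^{tX_h}\mu_{x,s}/\Ex_{x,s}e^{tX_h}$. Its $j$th derivative at $t=0$ is a fixed polynomial in the mixed moments of $X_h$ and $Y$, and so is bounded by a constant if $\Ex_{x,s}X_h^2\le1$. By homogeneity, $|\partial_h^jV_s(x)|\le c(\Ex_{x,s}X_h^2)^{j/2}$. If $\e/2\le s\le\e$, then $\mu_{x,s}\le2^d\mu_{x,\e}$ by \eqref{doubl}, and hence $\Ex_{x,s}X_h^2\le c|h|_x^2$. Therefore,
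\begin{equation}\label{symb}
|\partial_h^jF_\e(x)|\le c\e|h|_x^j,\quad j\ge0 .
\end{equation}
The function $U_1$ and its derivatives are bounded by constants on $2B$. So, we may include $U_1$ in $F_1$ and keep \eqref{symb} on $2B$.

Next, the derivative of $|v|_x^2$ with respect to $x$ in the direction $h$ equals $\Ex_{x,\e}X_v^2X_h$, and so its absolute value is at most $c|v|_x^2|h|_x$. Taking $v=h$ we see that $t\mapsto1/|h|_{x+th}$ is Lipschitz with a constant $c$. Hence, there is $c_0\in(0,1/2)$ such that $|h|_x\le c_0$ implies first that $|h|_{x+th}\le2c_0$, $0\le t\le1$, and then that
\[
|v|_x/2\le|v|_{x+h}\le2|v|_x,\quad v\in\R^d .
\]
For such a slowly varying family of norms, \cite[Theorem 1.4.10]{hor} provides a locally finite smooth partition of unity $\{\chi_T\}$ with the following properties. Each $\chi_T$ is supported in an ellipsoid $T=\{x: |x-x_T|_{x_T}\le c_1\}$, where $c_1\le c_0$ is fixed, these ellipsoids have bounded overlap, and $|\partial_h^j\chi_T|\le c|h|_{x_T}^j$.

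Let $\T_\e$ consist of those $T$ that meet $B$. They lie in $2B$ and satisfy $c\e\le r_T\le1$. By \eqref{symb} and polarization, $\phi_T:=\chi_TF_\e/(c_*\e)$ is an atom on $T$ if $c_*$ is large enough, and \eqref{tele} gives the required representation.

Finally, $A$ is the Jacobian matrix of the map $x\mapsto x+\e^{-1}\Ex_{x,\e}y$. This map is injective, since $A$ is positive definite, and takes $2B$ into $3\e^{-1}B$. The divergence theorem and a change of variables give
\[
\int_{2B}\operatorname{tr}A\le c\e^{-1}\andd\int_{2B}\det A\le c\e^{-d} .
\]
Since $\operatorname{tr}A\sim r_T^{-2}$ and $\det A\sim|T|^{-2}$ on $T$, this implies \eqref{pack}.
\end{proof}

\section{Auxiliary results}\label{secaux}

The function $t_+$ is the uniform limit, as $h\to0$, of the $(k-1)$st symmetric differences of $t_+^k$ with step $h$ divided by $k!\,h^{k-1}$. Hence, $\Sigma_n^1$ lies in the closure of $\Sigma_{kn}^k$, and it is enough to prove all upper estimates for $k=1$. We denote
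\[
E_n(f)_q:=\inf_{g\in\Sigma_n^1}\|f-g\|_q,\qquad q_0:=2d+2,\quad a:=\frac d{q_0},\quad\frac1{p_0}:=\frac12+a,
\]
and note that $1/3\le a<1/2$.

Let $\Gamma:=\Sp\times\R$, $\Gamma_1:=\Sp\times[-1,1]$, $\hat u(\xi):=\int u(x)e^{-ix\cdot\xi}dx$ and $|u|_s:=\||\xi|^s\hat u\|_{L_2(\R^d)}$. For a real $u\in C_c^\infty(\R^d)$, define the real function
\[
Gu(\theta,t):=\frac1{2(2\pi)^d}\int_\R\hat u(s\theta)|s|^{d-1}e^{ist}\,ds .
\]
By the Fourier inversion formula and Plancherel's theorem,
\begin{equation}\label{inv}
u(x)=\int_\Sp Gu(\theta,\theta\cdot x)\,d\theta\andd\|\partial_t^jGu\|_{L_2(\Gamma)}=c|u|_{j+(d-1)/2} .
\end{equation}

Siegel \cite[Theorem 3]{sie} proved that, if $g(x)=\int_{\Gamma_1}(\theta\cdot x-t)_+\,d\mu$ for a signed measure $\mu$, then $E_n(g)_\infty\le cn^{-(d+3)/(2d)}\|\mu\|$. By \eqref{inv} and Taylor's formula, $u$ differs on $B$ by an affine function from such a $g$ with $d\mu=\partial_t^2Gu\,d\theta\,dt$. Hence,
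\begin{equation}\label{siegel}
E_{3n}(u)_\infty\le cn^{-(d+3)/(2d)}V(u),\quad\text{where}\quad V(u):=\|\partial_t^2Gu\|_{L_1(\Gamma_1)} .
\end{equation}

This estimate is too weak at high frequencies, where we use hat functions instead. Below, $w$ runs over all integer powers of $2$. Let $\tau_w(t):=w^{-1}(1-|t|/w)_+$ and
\[
G_wu(\theta,t):=\tfrac14\big(2Gu(\theta,t)-Gu(\theta,t-w)-Gu(\theta,t+w)\big),
\]
and define
\[
[u]_{p,b}:=\sum_ww^{-b}\|G_wu\|_{L_p(\Gamma)} .
\]
Since $4\tau_{2w}=\tau_w(\cdot-w)+2\tau_w+\tau_w(\cdot+w)$, we have $(\tau_w-\tau_{2w})*Gu=\tau_w*G_wu$, the convolutions being taken in $t$. Also, $\tau_w*Gu$ tends uniformly to $Gu$ as $w\to0$, and to $0$ as $w\to\infty$. Therefore,
\begin{equation}\label{tent}
u(x)=\sum_w\int_\Gamma G_wu(\theta,t)\,\tau_w(\theta\cdot x-t)\,d\theta\,dt ,
\end{equation}
with absolute convergence if $[u]_{1,1}<\infty$. Note that $\tau_w(\theta\cdot x-t)\in\Sigma_3^1$.

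\begin{lemma}\label{coef}
Let $\delta>0$ and $r:=w/\delta$.
\begin{enumerate}[\rm(a)]
\item If $u\in C_c^\infty(\R^d)$ and $|u|_j\le A\delta^{-j}$, $j=0,\dots,d+2$, then
\[
\|\partial_t^2Gu\|_{L_2(\Gamma)}\le cA\delta^{-(d+3)/2}\andd\|G_wu\|_{L_2(\Gamma)}\le cA\delta^{-(d-1)/2}\min\{1,r^2\} .
\]
\item If $\phi$ is an atom on $T$ and $r_T\sim\delta$, then
\[
\|\partial_t^2G\phi\|_{L_1(\Gamma)}\le c\delta^{-1}\andd\|G_w\phi\|_{L_1(\Gamma)}\le c\delta\min\{r^{1/2},r^2\} .
\]
In particular, $[\phi]_{1,1+b}\le c\delta^{-b}$ for $0\le b\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\theta$, the $L_p(\R)$ norm of $G_wu$ does not exceed that of $Gu$, nor that of $w^2\partial_t^2Gu$. So, (a) follows from \eqref{inv} and H\"older's inequality.

In (b), we may assume that $T=LB$ and $Le_1=r_Te_1$. Let $\phi_0:=\phi(L\,\cdot)$. For $\eta\in\Sp$, the functions $\hat\phi_0(s\eta)|s|^{d\pm1}$ and their first derivatives in $s$ are bounded in $L_2(\R)$. Hence, $G\phi_0(\eta,\cdot)$ and $\partial_t^2G\phi_0(\eta,\cdot)$ are bounded in $L_1(\R)$. With $l:=|L\theta|$ and $\eta:=L\theta/l$, we have
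\[
G\phi(\theta,t)=(\det L)\,l^{-d}\,G\phi_0(\eta,t/l)\andd d\eta=(\det L)\,l^{-d}\,d\theta .
\]
Therefore,
\[
\|\partial_t^2G\phi\|_{L_1(\Gamma)}\le c\int_\Sp l^{-1}\,d\eta\andd\|G_w\phi\|_{L_1(\Gamma)}\le c\int_\Sp\min\{l,w^2/l\}\,d\eta .
\]
It remains to note that $r_T\le l=|L^{-1}\eta|^{-1}\le r_T/|\eta_1|$, that $\min\{l,w^2/l\}\le(lw)^{1/2}$, and that $|\eta_1|^{-1/2}$ is integrable on $\Sp$.
\end{proof}

We now sample \eqref{tent} at random, as in Maurey's empirical method \cite{pis}. The variance is controlled by the operator $R^*g(x):=\int_\Sp g(\theta,\theta\cdot x)\,d\theta$, which is obviously bounded on $L_\infty$. Oberlin and Stein \cite{os} proved that the Radon transform is bounded from $L_{(d+1)/d}(\R^d)$ to $L_{d+1}(\Gamma)$. By duality,
\begin{equation}\label{os}
\|R^*g\|_{L_{d+1}(\R^d)}\le c\|g\|_{L_{(d+1)/d}(\Gamma)} .
\end{equation}

\begin{lemma}\label{samp}
Let $p\in\{p_0,2\}$, $\omega_w>0$, and let $0\ne u\in C_c^\infty(\R^d)$ be such that
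\[
A:=\sum_w\omega_ww^{-1/2}\|G_wu\|_{L_p(\Gamma)}\andd A':=\sum_w\omega_ww^{-1}\|G_wu\|_{L_1(\Gamma)}
\]
are finite. Then there is a random vector $(\Lambda,w,\theta,t)$ such that $|\Lambda|\le2A'w/\omega_w$, $\Ex\,\Lambda\tau_w(\theta\cdot x-t)=u(x)$, $\Ex|\Lambda|w^{-3/2}=[u]_{1,3/2}$, and the following holds.

Let $h_w$ be functions on $\R$ with $\|h_w\|_{L_1}\le\omega_w$ and $\|h_w\|_{L_\infty}\le\omega_w/w$. Let $Z(x):=\Lambda h_w(\theta\cdot x-t)$, and let $Z_n$ be the mean of $n$ independent copies of $Z$. Then
\begin{equation}\label{mom}
\Ex\|Z_n-\Ex Z\|_{L_{q_0}(2B)}^{q_0}\le c\big(An^{-1/2}+A'n^{-1}\big)^{q_0} .
\end{equation}
If $p=2$, then also, for all $x\in\R^d$ and $s\ge1$,
\begin{equation}\label{tail}
\Pr\big\{|Z_n(x)-\Ex Z(x)|>cs\big(An^{-1/2}+A'n^{-1}\big)\big\}\le2e^{-s} .
\end{equation}
\end{lemma}

\begin{proof}
Write $g_w:=G_wu$. Choose $(w,\theta,t)$ with the probability density
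\[
\varpi:=\frac{\omega_w|g_w|^p}{2Aw^{1/2}\|g_w\|_{L_p(\Gamma)}^{p-1}}+\frac{\omega_w|g_w|}{2A'w},
\]
and let $\Lambda:=g_w/\varpi$. The first three properties follow from this definition and \eqref{tent}. Moreover, $|Z|\le2A'$ and
\[
\Ex Z^2\le2A\sum_w\omega_w^{-1}w^{1/2}\|g_w\|_{L_p(\Gamma)}^{p-1}\,R^*\big(|g_w|^{2-p}*h_w^2\big) .
\]
Here, $\|h_w^2\|_{L_1}\le\omega_w^2/w$. If $p=2$, this gives $\Ex Z^2\le cA^2$ everywhere. If $p=p_0$, then $p/(2-p)=(d+1)/d$, and \eqref{os} gives $\|\Ex Z^2\|_{L_{d+1}(\R^d)}\le cA^2$. By Bernstein's inequality for sums of bounded independent random variables,
\[
|Z_n(x)-\Ex Z(x)|\le cs\big((\Ex Z^2(x)/n)^{1/2}+A'/n\big)
\]
with probability at least $1-2e^{-s}$, $s\ge1$. This proves \eqref{tail}. Integrating the tail estimate in $s$ and then in $x$, and recalling that $q_0/2=d+1$, we get \eqref{mom}.
\end{proof}

\begin{corollary}\label{corsamp}
Let $u\in C_c^\infty(\R^d)$, $p\in\{p_0,2\}$ and $n\ge2$. Then
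\begin{align}
E_{3n}(u)_{q_0}&\le c\big(n^{-1/2}[u]_{p,1/2}+n^{-1}[u]_{1,1}\big),\label{sa}\\
E_{3n}(u)_\infty&\le c\big(n^{-1/2}[u]_{2,1/2}+n^{-1}[u]_{1,1}+n^{-4}[u]_{1,3/2}\big)\ln n .\label{sb}
\end{align}
\end{corollary}

\begin{proof}
Take $\omega_w=1$ and $h_w=\tau_w$, so that $Z_n\in\Sigma_{3n}^1$. Then \eqref{mom} gives \eqref{sa}. The H\"older seminorm of order $1/2$ of $\tau_w$ is at most $w^{-3/2}$. So, by Markov's inequality, that of $Z_n-u$ is at most $c[u]_{1,3/2}$ with probability at least $3/4$. To get \eqref{sb}, apply \eqref{tail} with $s=c\ln n$ at all points of an $n^{-8}$-net in $B$ of cardinality at most $cn^{8d}$.
\end{proof}

\section{Upper estimates for $q\le2d+2$}\label{secup}

Let $f\in\M$. Subtracting a constant, we may assume that $f(0)=0$. Using Theorem~\ref{dec}, we write $f$ on $B$ as the sum of the {\em blocks}
\[
u=u_{\e,\delta}:=c_*\e\sum_{T\in\T_\e,\ \delta/2<r_T\le\delta}\phi_T ,
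\]
where $\e$ and $\delta$ are powers of $2$, $\e\le1$ and $c\e\le\delta\le1$. For a given block, let $N$ be the number of its atoms, and
\begin{equation}\label{par}
m:=\delta/\e,\quad\vt:=m^d\delta\andd S:=\delta^{1-d/2}\e^{1/2} .
\end{equation}
Roughly speaking, $\vt$ bounds the measure of the set of hyperplanes needed to represent $u$. Any two of the four numbers $\e,\delta,m,\vt$, all of which are powers of $2$, determine the block.

\begin{lemma}\label{block}
For every block, $0\le b\le1/2$ and $2\le q<\infty$,
\begin{gather*}
\|u\|_q\le c\e(m\delta)^{1/q},\qquad\e N\le cS(\vt/\delta)^{1/2},\qquad[u]_{1,1+b}\le c\e N\delta^{-b},\\
[u]_{2,1/2}\le cS,\qquad[u]_{p_0,1/2+b}\le cS\vt^a\delta^{-b},\qquad V(u)\le cS\delta^{-3/2}\min\{1,\vt^a\} .
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{pack}, the ellipsoids of the block satisfy $\sum|T|\le c\delta^2/\e=cm\delta$. Since they have bounded overlap, this gives the estimate of $\|u\|_q$, as well as $|u|_j\le c\e^{1/2}\delta^{1-j}$, $j\le d+2$. Also,
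\[
N\le\Big(\sum|T|\Big)^{1/2}\Big(\sum|T|^{-1}\Big)^{1/2}\le c\delta\e^{-(d+1)/2},
\]
which is the estimate of $\e N$. The estimates of $[u]_{1,1+b}$ and $V(u)$ now follow from Lemma~\ref{coef} and $a<1/2$. With $r=w/\delta$, the same lemma gives
\[
\|G_wu\|_{L_2(\Gamma)}\le cS\delta^{1/2}\min\{1,r^2\},\quad\|G_wu\|_{L_1(\Gamma)}\le cS(\vt\delta)^{1/2}\min\{r^{1/2},r^2\} .
\]
Since $\|\cdot\|_{L_{p_0}}\le\|\cdot\|_{L_1}^{2a}\|\cdot\|_{L_2}^{1-2a}$, we have $\|G_wu\|_{L_{p_0}(\Gamma)}\le cS\delta^{1/2}\vt^a\min\{r^a,r^2\}$, and it remains to sum over $w$.
\end{proof}

Suppose that we aim at the accuracy $\e_0:=n^{-\gamma}$, where $0<\gamma<2/d$ and $n\ge2$. The sum of all blocks with $\e<\e_0$ is uniformly bounded by $c\e_0$. {\em Here and in Section~\ref{secunif}, we therefore consider only the blocks with $\e\ge\e_0$.} There are finitely many of them, and they satisfy $\delta\ge c/n$. Since $\sum_{T\in\T_\e}|T|\le c$, \eqref{pack} implies that $\T_\e$ has at most $c\e^{-d/2}$ elements, and so
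\[
\sum_{\e,\delta}\e N\le c\e_0^{1-d/2}\ln n\le cn\e_0 .
\]
Hence,
\begin{equation}\label{negl}
\sum_{\e,\delta}\big(n^{-1}[u]_{1,1}+n^{-4}[u]_{1,3/2}\big)\le c\e_0 .
\end{equation}

Let $2\le q\le q_0$ and $\gamma=\gamma(d,q)$. We divide the blocks into four groups. The sum of the first group is approximated by zero, the sums of the second and the third by means of \eqref{sa} with $p=2$ and $p=p_0$, and the sum of the fourth by means of \eqref{siegel}. All norms involved are subadditive. Putting each block in the group for which its bound in Lemma~\ref{block} contributes the least, and using \eqref{negl}, we get
\begin{equation}\label{master}
E_{9n}(f)_q\le c\e_0+c\sum_{\e,\delta}\min\big\{D_1,\ D_2,\ (n^{1/d}\delta)^{-3/2}D_2\big\},
\end{equation}
where
\[
D_1:=\e(m\delta)^{1/q}\andd D_2:=n^{-1/2}S\min\{1,\vt^a\} .
\]
We will show that the sum in \eqref{master} is at most $c\e_0$.

\medskip\noindent{\bf The case $d=2,3$.}
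Let $y:=n^{1/d}\delta$ and $b:=(3d+1-d^2)/(2d)$, so that $b=3/4$ or $b=1/6$. By \eqref{par}, $S=\vt^{-1/(2d)}\delta^b$, and hence
\[
D_2=\e_0\,y^b\,\vt^{-1/(2d)}\min\{1,\vt^a\} .
\]
Since $0<b<3/2$ and $a>1/(2d)$,
\begin{equation}\label{low}
\sum_{\e,\delta}D_2\min\{1,y^{-3/2}\}\le\e_0\sum_\delta y^b\min\{1,y^{-3/2}\}\sum_\vt\vt^{-1/(2d)}\min\{1,\vt^a\}\le c\e_0 .
\end{equation}

\medskip\noindent{\bf The case $d\ge4$.}
Let $\alpha:=d+1+(d-1)/q$ and $\beta:=(d^2-3d-1)/2$. Then $\beta>0$, $\gamma=\alpha/(2\alpha+2\beta)$, and
\[
D_1=\vt^{1+1/q}m^{-\alpha},\qquad D_2=n^{-1/2}\vt^{(3-d)/2}\min\{1,\vt^a\}\,m^\beta .
\]
For a fixed $\vt$, summing two geometric series we obtain
\[
\sum_m\min\{D_1,D_2\}\le c\,n^{-\gamma}\big(\vt^{-b}\min\{1,\vt^{a\alpha}\}\big)^{1/(\alpha+\beta)},
\]
where now
\[
b:=\frac{(d-3)\alpha}2-\Big(1+\frac1q\Big)\beta=\frac{d-2}2-\frac{d-4}{2q} .
\]
Since $0<b<d/2\le a\alpha$, the sum of these quantities over $\vt$ is at most $c\e_0$.

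\medskip
This proves the upper estimates in Theorems~\ref{main} and~\ref{mainq}.

\section{Upper estimates for $q=\infty$}\label{secunif}

If $p=p_0$, then the variance in Lemma~\ref{samp} is controlled only in $L_{d+1}$, and the error of the random network may have high peaks. We remove them using a second network.

\begin{lemma}\label{peak}
Let $u\in C_c^\infty(\R^d)$ and $n\ge2$. Then
\[
E_{6n}(u)_\infty\le c\,n^{-1/q_0}\ln^2n\sum_{b\in\{0,a\}}\big(n^{-1/2}[u]_{p_0,1/2+b}+n^{-1}[u]_{1,1+b}\big) .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{samp} with $p=p_0$ and $\omega_w=1+w^{-a}$, and denote
\[
H:=n^{-1/q_0}\big(An^{-1/2}+A'n^{-1}\big) .
\]
We have to show that $E_{6n}(u)_\infty\le cH\ln^2n$. Let $Z_n\in\Sigma_{3n}^1$ correspond to $h_w=\tau_w$, and let $e:=u-Z_n$. The bound on $\Lambda$ shows that the H\"older seminorm of order $a$ of $e$ on $\R^d$ is at most $4A'\le4n^2H$.

Let $\kappa$ be a smooth radial probability density supported in $B$, and $\kappa_\mu:=\mu^d\kappa(\mu\,\cdot)$. Let $\mu$ run over $1,2,4,\dots,\mu_0$, where $n^6\le\mu_0<2n^6$. Put $\kappa_1^\pm:=\kappa_1$, $\kappa_\mu^\pm:=\kappa_\mu\pm\kappa_{\mu/2}$ for $\mu\ge2$, and $e_\mu:=\kappa_\mu^-*e$. Then $\sum_\mu\kappa_\mu^+*e_\mu=\kappa_{\mu_0}*\kappa_{\mu_0}*e$. Since $a\ge1/3$, this function differs from $e$ by at most $cn^2H\mu_0^{-a}\le cH$.

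Convolution with $\kappa_\mu^-$ replaces the profile $\tau_w$ by $\tau_w*\tilde\kappa_\mu$, where $\tilde\kappa_\mu$ is the one-dimensional marginal of $\kappa_\mu^-$. This marginal has $L_1$ norm at most $2$, is supported in $[-2/\mu,2/\mu]$, and has mean zero if $\mu\ge2$. Hence, for $\mu\ge2$,
\[
\|\tau_w*\tilde\kappa_\mu\|_{L_1}+w\|\tau_w*\tilde\kappa_\mu\|_{L_\infty}\le c\min\{1,(\mu w)^{-1}\}\le c\mu^{-a}\omega_w ,
\]
and the last bound is obviously valid for $\mu=1$ as well. Now \eqref{mom} gives $\Ex\|e_\mu\|_{L_{q_0}(2B)}^{q_0}\le c\mu^{-d}nH^{q_0}$, and we fix a realization for which
\[
\sum_\mu\mu^d\|e_\mu\|_{L_{q_0}(2B)}^{q_0}\le cnH^{q_0}\ln n .
\]

Let $z_\mu$ be equal to $e_\mu$ at the points of $2B$ where $|e_\mu|>H$, and to $0$ elsewhere, and let $v:=\sum_\mu\kappa_\mu^+*z_\mu$. Then $\|e-v\|_\infty\le cH\ln n$, and
\[
\sum_\mu\mu^d\|z_\mu\|_{L_1}\le cnH\ln n,\qquad\sum_\mu\mu^d\|z_\mu\|_{L_2}^2\le cnH^2\ln n .
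\]
By Lemma~\ref{coef}(a) and the Cauchy--Schwarz inequality,
\[
[v]_{2,1/2}\le c\sum_\mu\mu^{d/2}\|z_\mu\|_{L_2}\le cn^{1/2}H\ln n .
\]
Since $c\mu^{-d}\kappa_\mu^+$ is an atom on a ball of radius $2/\mu$, Lemma~\ref{coef}(b) and Minkowski's inequality give $[v]_{1,1}\le cnH\ln n$ and $[v]_{1,3/2}\le c\mu_0^{1/2}nH\ln n\le cn^4H\ln n$. Thus, $E_{3n}(v)_\infty\le cH\ln^2n$ by \eqref{sb}, and the lemma follows.
\end{proof}

We now prove the upper estimates in Theorem~\ref{mainu}. Let $m_*:=n^{1/d^2}$. Take $\gamma=7/8$ if $d=2$, and $\gamma=(d+2)/d^2$ if $d\ge3$ (for $d=3$, this is $5/9=\gamma(3,2)$).

For a block with $m\le m_*$, we have $\vt\le n\delta$, and so, by Lemma~\ref{block},
\[
n^{-1}\e N\le cn^{-1/2}S\vt^a\cdot\vt^{1/2-a}(n\delta)^{-1/2}\le cn^{-1/2}S\vt^a(n\delta)^{-a}\le cn^{-1/2}S\vt^a .
\]
Hence, apart from the factor $\ln^2n$, this block contributes to the bound of Lemma~\ref{peak} at most
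\[
cn^{-1/q_0}n^{-1/2}S(\vt/\delta)^a=cn^{-1/2}S(m/m_*)^{da} .
\]
For the blocks with $m>m_*$, we use \eqref{sb} and \eqref{negl}. Consequently, the sum $g$ of any collection of blocks satisfies
\begin{equation}\label{umaster}
E_{9n}(g)_\infty\le c\ln^2n\Big(\e_0+n^{-1/2}\sum S\min\{1,m/m_*\}^{da}\Big),
\end{equation}
where the summation is over that collection.

If $d\ge3$, we take all blocks and write $S=m^{1-d/2}\e^{(3-d)/2}$. Since $da>d/2-1>0$ and $\e_0=m_*^{-d-2}$, summing first over $m$ and then over $\e\ge\e_0$ we get
\[
n^{-1/2}\sum S\min\{1,m/m_*\}^{da}\le cn^{-1/2}m_*^{1-d/2}\e_0^{(3-d)/2}\ln n=c\e_0\ln n .
\]
If $d=2$, we apply \eqref{umaster} to the blocks with $\delta\le n^{-1/2}$. Here, $S=(\delta/m)^{1/2}$ and $da=2/3$, and so
\[
n^{-1/2}\sum S\min\{1,m/m_*\}^{da}\le cn^{-3/4}m_*^{-1/2}=c\e_0 .
\]
By \eqref{siegel}, Lemma~\ref{block} and \eqref{low}, the sum of the blocks with $\delta>n^{-1/2}$ is uniformly within $c\e_0$ of $\Sigma_{3n}^1$. All upper estimates are now proved.

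\section{Lower estimates}\label{seclow}

Since the parameters of a network are not restricted, we need test functions which annihilate it exactly. We start with a test function adapted to the creases of a convex function, and multiply its Radon transform
\[
Rv(\theta,t):=\int_{\theta\cdot x=t}v
\]
by a polynomial which vanishes at the hyperplanes of the network and is close to $1$ in the mean. For radial functions, a link between ridge approximation and quadrature formulas on the sphere was found by Oskolkov \cite{osk} and developed in \cite{klm}. Lower estimates which involve both directions and offsets were obtained in \cite{wang} for Besov classes and networks with a bounded sum of coefficients.

We call a polynomial $P(\theta,t)$ {\em $K$-admissible} if all its monomials have even total degree at most $2K$.

\begin{lemma}\label{mult}
If $v_*\in C_c^\infty(\R^d)$ and $P$ is $K$-admissible, then $P\cdot R(\Delta^Kv_*)=Rv$ for some smooth $v$ with $\operatorname{supp}v\subset\operatorname{supp}v_*$.
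\end{lemma}

\begin{proof}
We have $R(\partial_jv)=\theta_j\partial_tRv$. Hence, $R(\Delta v)=\partial_t^2Rv$ and $R(\operatorname{div}(xv))=DRv$, where $Dg:=\partial_t(tg)$. If $|\alpha|+i+2l=2K$, then
\[
\theta^\alpha t^iR(\Delta^Kv_*)=t^i\partial_t^iR(\partial^\alpha\Delta^lv_*)=(D-1)\cdots(D-i)R(\partial^\alpha\Delta^lv_*) .
\]
So, $v$ is obtained by applying a differential operator with polynomial coefficients to $v_*$.
\end{proof}

The next lemma is close in spirit to Vyb\'{\i}ral's lower bounds for quadrature formulas \cite{vyb}.

\begin{lemma}\label{poly}
Let $K\ge2k+4$ and $(\theta_j,t_j)\in\Gamma_1$, $1\le j\le n$.
\begin{enumerate}[\rm(a)]
\item There is a $K$-admissible $P$ such that $\partial_t^iP(\theta_j,t_j)=0$ for all $j$ and $0\le i\le k+1$, and, uniformly in $2\le s\le4$,
\[
\|\partial_t^i(1-P)\|_{L_s(\Gamma_1)}\le cK^i(nK^{-d})^{1/s},\quad i\ge0 .
\]
\item There is a $K$-admissible $P=P(\theta)$ such that $P(\theta_j)=0$ for all $j$, and $\|1-P\|_{L_2(\Sp)}^2\le cnK^{1-d}$.
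\end{enumerate}
\end{lemma}

\begin{proof}
Let $l:=\lfloor K/(2k+4)\rfloor$. Equip $\Sp\times(\R/2\pi\mathbb Z)$ with the invariant probability measure. Let $X$ be the space spanned by the products of homogeneous polynomials of degree $l$ in $\theta$ and trigonometric polynomials of degree at most $l$ in $\varphi$. Then $\dim X\ge cK^d$. Since $X$ is invariant under a transitive group of isometries, the sum of the squares of the elements of any orthonormal basis of $X$ is identically $\dim X$.

Let $X_0$ consist of all elements of $X$ that vanish at the (at most $4n$) points where $(\theta,2\cos\varphi)=\pm(\theta_j,t_j)$ for some $j$. For an orthonormal basis $\{e_i\}$ of $X_0$, put
\[
P_0:=(\dim X)^{-1}\sum_ie_i^2 .
\]
Then $0\le P_0\le1$, $P_0$ vanishes at these points, and $\int(1-P_0)\le4n/\dim X$. Since $P_0$ does not depend on the choice of the basis, it is invariant under $\varphi\mapsto-\varphi$ and under $(\theta,\varphi)\mapsto(-\theta,\varphi+\pi)$. It is therefore an even polynomial of degree at most $4l$ in $(\theta,t)$, where $t=2\cos\varphi$.

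The polynomial $P:=P_0^{k+2}$ is $K$-admissible and has the required zeros. Also, $0\le1-P\le\min\{1,(k+2)(1-P_0)\}$, and so $\int(1-P)^s\le cnK^{-d}$. The estimates of the derivatives follow from Bernstein's inequality for trigonometric polynomials in $L_s$, because $\varphi=\arccos(t/2)$ is a smooth change of variable on $[-1,1]$. Part (b) is proved in the same way, omitting the variable $\varphi$.
\end{proof}

Fix a nonzero function $\chi\in C_c^\infty(1,2)$, $\chi\ge0$. For large $\lambda$, define $\Phi$ and $\Phi_k$ by
\[
\hat\Phi(\xi):=\chi(|\xi|/\lambda)\andd\hat\Phi_k(\xi):=(-|\xi|^2)^{-k}\chi(|\xi|/\lambda),
\]
so that $\Delta^k\Phi_k=\Phi$.

\begin{lemma}\label{kernel}
There are an integer $K\sim\lambda$ and a real smooth function $\Psi$ supported in $\frac14B$ such that, for every $s\in\N$,
\[
\big|\widehat{\Delta^K\Psi}(\xi)-\hat\Phi_k(\xi)\big|\le c(s)(\lambda+|\xi|)^{-s},\quad\xi\in\R^d .
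\]
\end{lemma}

\begin{proof}
Let $\Phi'$ be the product of $\Phi_k$ and a fixed smooth function which is supported in $\frac18B$ and equals $1$ near the origin. Since $\lambda^{2k-d}\Phi_k(\cdot/\lambda)$ is a fixed Schwartz function, each derivative of $\Phi'-\Phi_k$ has $L_1$ norm $O(\lambda^{-s})$ for every $s$. Hence, $|\widehat{\Phi'}-\hat\Phi_k|\le c(s)(\lambda+|\xi|)^{-s}$.

Let $\kappa$ be a smooth radial probability density supported in $\frac1{16}B$ with $\hat\kappa\ge0$. Let $K:=\lfloor c_0\lambda\rfloor$ and $y:=\hat\kappa(\xi/K)$, where $c_0$ is so small that $y\le1/8$ for $|\xi|\ge\lambda$. Put
\[
Q:=\sum_{j=0}^K\binom{2K}jy^j(1-y)^{2K-j}\andd\hat\Psi:=(-|\xi|^2)^{-K}Q\,\widehat{\Phi'} .
\]
Then $0\le Q\le1$, and $1-Q\le4^Ky^K\le2^{-K}$ on the support of $\hat\Phi_k$. This gives the required estimate. The functions $y$, $1-y$ and, by Newton's theorem, $(1-y)/|\xi|^2$ are Fourier transforms of distributions supported in $(16K)^{-1}B$. Since $|\xi|^{-2K}Q$ is a linear combination of products of $2K$ such factors, $\Psi$ is smooth and is supported in $\frac14B$.
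\end{proof}

We now construct the convex functions. Let $0<\rho\le1/8$, and let $x_1,\dots,x_M\in\frac14B$ be such that $|x_i-x_j|\ge4\rho$, $i\ne j$, and $M\sim\rho^{-d}$. Let $\psi$ be the product of $(|x|-1)_+$ and a fixed smooth function which is supported in $2B$ and equals $1$ on $\frac32B$. Then $\psi$ is convex on $\frac32B$ and smooth outside $B$. Hence, for a large enough constant $c_1$, the function
\begin{equation}\label{bubble}
f(x):=c_1|x|^2+\rho^2\sum_{i=1}^M\psi\big((x-x_i)/\rho\big)
\end{equation}
is convex, and $cf\in\M$. If $\nu$ is the surface measure on the union of the spheres $|x-x_i|=\rho$, then $\Delta f-\rho\nu$ is a function bounded by $c$. Denote
\[
\sigma:=(\rho\lambda)^{-1}\andd W(\theta,t):=\sum_{i=1}^M\sum_\pm\big(1+\lambda|t-\theta\cdot x_i\pm\rho|\big)^{-2} .
\]

\begin{lemma}\label{dual}
Let $K$ be as in Lemma~\ref{kernel}, let $P$ be $K$-admissible, and let
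\[
\eta:=\lambda^{-d}+(\rho^d\lambda)^{1/2}\max_{0\le i\le2k+d+2}\lambda^{-i}\|W\partial_t^i(1-P)\|_{L_2(\Gamma_1)} .
\]
Let $g$ be a linear combination of
\begin{enumerate}[\rm(i)]
\item polynomials of degree at most $k$,
\item functions $(\theta\cdot x-t)_+^k$ such that $\partial_t^iP(\theta,t)=0$, $0\le i\le k+1$,
\item continuous ridge functions in directions $\theta$ such that $P(\theta,\cdot)\equiv0$.
\end{enumerate}
If $\sigma$ and $\eta$ do not exceed a sufficiently small constant, then the function \eqref{bubble} satisfies
\begin{equation}\label{dualest}
\|f-g\|_q\ge\frac{c\lambda^{-2}}{\sigma^{1-1/q}+\eta\sigma^{1/2}},\quad2\le q\le\infty .
\end{equation}
\end{lemma}

\begin{proof}
We begin with the function $u_0:=\lambda^{-1}\nu*\Phi$. We have $\nu(\R^d)\sim1/\rho$, $\nu(x+rB)\le cr^{d-1}\max\{1,r/\rho\}$, and $|\Phi|+\lambda^{-2}|\Delta\Phi|\le c\lambda^d(1+\lambda|x|)^{-d-1}$. It follows, first for $p=1,\infty$ and then for all $1\le p\le\infty$, that
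\begin{equation}\label{u0}
\|u_0\|_p+\lambda^{-2}\|\Delta u_0\|_p\le c\sigma^{1/p} .
\end{equation}
Let $\nu_0$ be the surface measure on $\rho\Sp$. By the standard asymptotics of Bessel functions, for $|\xi|=s\ge1/\rho$,
\begin{equation}\label{bessel}
\hat\nu_0(\xi)=\rho^{d-1}\operatorname{Re}\big(e^{i\rho s}J(\rho s)\big),\quad\text{where}\quad|J^{(l)}(r)|\le cr^{-(d-1)/2-l},
\end{equation}
and $r^{(d-1)/2}J(r)$ has a nonzero limit as $r\to\infty$. In the integral $\int u_0\,d\nu$, the interactions of the spheres with themselves contribute
\[
cM\lambda^{-1}\int|\hat\nu_0|^2\hat\Phi\,d\xi\sim M\rho^{d-1}\sim1/\rho ,
\]
provided that $\sigma$ is small. Distinct spheres are at least $2\rho$ apart, and so the above bounds on $\nu$ and $\Phi$ show that all other terms contribute at most $c\sigma^2/\rho$ in absolute value. Thus,
\begin{equation}\label{corr}
\rho\int u_0\,d\nu\ge c>0 .
\end{equation}

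Now let $v_0:=\lambda^{-1}\nu*\Phi_k$ and $v_1:=\Delta^K(\lambda^{-1}\nu*\Psi)$. Then $\Delta^kv_0=u_0$ and, for every $s\in\N$,
\begin{equation}\label{tiny}
|\hat v_1(\xi)-\hat v_0(\xi)|\le c(s)(\lambda+|\xi|)^{-s} .
\end{equation}
By Lemma~\ref{mult}, there is a smooth $v$, supported (as is $v_1$) in $\frac58B$, such that $Rv=P\cdot Rv_1$. Let $u:=\Delta^kv$. Then
\begin{equation}\label{orth}
\int g\,\Delta u=0 .
\end{equation}
Indeed, this is clear for the functions in (i) and (iii). For those in (ii),
\[
\int(\theta\cdot x-t)_+^k\Delta u(x)\,dx=\int_t^\infty(s-t)^k\partial_s^{2k+2}Rv(\theta,s)\,ds=\pm k!\,\partial_t^{k+1}Rv(\theta,t)=0 .
\]

We claim that $z:=u-u_0$ satisfies
\begin{equation}\label{z}
|z|_j\le c\eta\sigma^{1/2}\lambda^j,\quad j=0,1,2 .
\end{equation}
Recall that the Fourier transform of $Rv_0(\theta,\cdot)$ is $\hat v_0(s\theta)$. Hence, $Rv_0(\theta,t)=\sum_ih(t-\theta\cdot x_i)$, where $\hat h(s)=\lambda^{-1}(\hat\nu_0\hat\Phi_k)(s\theta)$. Using \eqref{bessel} and integrating by parts twice, we get
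\[
|\partial_t^iRv_0|\le c\lambda^{i-2k}(\rho/\lambda)^{(d-1)/2}W .
\]
By \eqref{tiny}, and since $W\ge c\lambda^{-2}$ on $\Gamma_1$, the same estimate holds for $Rv_1$ on $\Gamma_1$, while $Rv_1=0$ outside $\Gamma_1$. Leibniz' formula now gives
\[
\|\partial_t^iR(v-v_1)\|_{L_2(\Gamma)}\le c\eta\sigma^{1/2}\lambda^{i-2k-(d-1)/2},\quad0\le i\le2k+d+2 .
\]
By Plancherel's theorem, $|v-v_1|_s=c\||\partial_t|^{s+(d-1)/2}R(v-v_1)\|_{L_2(\Gamma)}$. Therefore, by interpolation, $\Delta^k(v-v_1)$ satisfies \eqref{z}. So does $\Delta^k(v_1-v_0)$, by \eqref{tiny}, and the claim follows.

The shells $\rho\le|x-x_i|\le\rho+1/\lambda$ have total volume at most $c\sigma$, and $\int|z|\,d\nu$ does not exceed the integral of $c(\lambda|z|+|\nabla z|)$ over their union. So, by \eqref{z},
\[
\rho\int|z|\,d\nu\le c\rho\sigma^{1/2}\cdot\eta\sigma^{1/2}\lambda=c\eta .
\]
Also, $\|u\|_1\le c\sigma^{1/2}$ by \eqref{u0} and \eqref{z}. If $\eta$ and $\sigma$ are small, then \eqref{corr} and \eqref{orth} yield
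\[
\int(f-g)\Delta u=\rho\int u\,d\nu+\int(\Delta f-\rho\nu)\,u\ge c>0 .
\]
Finally, if $1/q+1/q'=1$, then $q'\le2$, and $\|\Delta u\|_{q'}\le c\lambda^2(\sigma^{1/q'}+\eta\sigma^{1/2})$ by \eqref{u0} and \eqref{z}. H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of the lower estimates in Theorems~\ref{main}, \ref{mainq} and~\ref{mainu}]
By monotonicity, we may assume that $n$ is large. Let $\rho$ be small and $\lambda:=\rho^{-d}$, so that $\sigma=\rho^{d-1}$. Take $M\sim\rho^{-d}$ cubes of side $\rho$ in $\frac14B$ at mutual distances at least $4\rho$, and choose the points $x_i$ in them independently and uniformly. For fixed $(\theta,t)$, the function $W$ is a sum of $M$ independent random variables $W_i\in[0,2]$, and
\[
\sum_i\Ex W_i\le\rho^{-d}\sum_\pm\int_B(1+\lambda|t-\theta\cdot x\pm\rho|)^{-2}\,dx\le c .
\]
Since $e^{W_i}\le1+4W_i$, we have $\Ex e^W\le c$. We can therefore fix the points so that $\int_{\Gamma_1}e^W\le c$, and then $\|W\|_{L_r(\Gamma_1)}\le cr$ for all $r\ge1$. This determines the function \eqref{bubble}.

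Let $g\in\Sigma_n^k$. On $B$, each of its terms is either a polynomial of degree at most $k$ or a multiple of $(\theta_j\cdot x-t_j)_+^k$ with $(\theta_j,t_j)\in\Gamma_1$. Take $P$ from Lemma~\ref{poly}(a), and suppose that $\zeta:=n\lambda^{-d}\le1/2$. H\"older's inequality with $r=4+|\ln\zeta|$ and $1/s=1/2-1/r$ gives
\[
\eta\le\lambda^{-d}+cr\zeta^{1/2-1/r}\le c\zeta^{1/2}|\ln\zeta| .
\]

First, choose $\rho$ so that $\zeta=n\rho^{d^2}$ equals a small constant. Then Lemma~\ref{dual} applies, and
\[
\|f-g\|_2\ge c\lambda^{-2}\sigma^{-1/2}=c\rho^{(3d+1)/2}\ge cn^{-(3d+1)/(2d^2)} .
\]
This is the lower estimate in \eqref{l2}, and it implies those for $d\le3$ and $q>2$.

If $d\ge4$ and $2<q\le\infty$, choose $\rho$ so that $\zeta=\sigma^{1-2/q}$, that is, $1/n=\rho^{d^2-d+1+2(d-1)/q}$. Then $\eta\le c\sigma^{1/2-1/q}\ln n$, which tends to $0$, and \eqref{dualest} gives
\[
\|f-g\|_q\ge\frac{c\lambda^{-2}\sigma^{1/q-1}}{\ln n}=\frac{c\rho^{d+1+(d-1)/q}}{\ln n}=\frac{cn^{-\gamma(d,q)}}{\ln n} .\qedhere
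\]
\end{proof}

\section{Proof of Theorem~\ref{ridge}}\label{secridge}

The upper estimate follows from \eqref{u4}, since $\Sigma_n^1\subset\RR_n$. For the lower estimate, let $f$ be given by \eqref{bubble} with $\rho=1/8$, $M=1$ and $x_1=0$. In particular, $f$ does not depend on $n$. Let $k=1$ and $\lambda:=n^{1/(d-2)}$, so that $\sigma=8/\lambda$. Given $g\in\RR_n$, take $P$ from Lemma~\ref{poly}(b) vanishing at its directions. Since $\int_\R W^2(\theta,t)\,dt\le c/\lambda$ for every $\theta$,
\[
\eta\le\lambda^{-d}+c\|1-P\|_{L_2(\Sp)}\le c(n\lambda^{1-d})^{1/2}=c\lambda^{-1/2} .
\]
For large $n$, Lemma~\ref{dual} with $q=\infty$ now gives $\|f-g\|_\infty\ge c/\lambda=cn^{-1/(d-2)}$. For the remaining $n$, the estimate follows by monotonicity.\qed

\end{document}
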